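\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\gset}{\mathcal{U}}
\newcommand{\offers}{\mathcal{O}}
\newcommand{\mtd}{\mathcal{M}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf{1}}

\title{Sublinear Prophet Inequalities for Intersections of Arbitrary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler inspects independent non-negative weights one at a time and decides on the spot which to keep, subject to $p$ matroid constraints. Kleinberg and Weinberg showed that a prophet who sees all the weights can earn at most $O(p)$ times as much, and the best known lower bound on this ratio is $\Omega(p/\log p)$. We close the gap, for arbitrary matroids, on all instances that are not extremely oversubscribed. Let $\kappa$ be the expected total weight of all elements divided by the prophet's expected reward. We give an algorithm with ratio $O(p/\log p)$ whenever $\kappa\le 2^{p^{1-\varepsilon}}$ for a fixed $\varepsilon>0$, and this order is optimal already for $\kappa\le 3$. The ratio is $o(p)$ whenever $\kappa=2^{o(p)}$. For larger $\kappa$ we obtain no improvement, and the worst case over all instances remains open.

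The same method gives sequential posted-price mechanisms for unit-demand bidders. Under the same condition on $\kappa$, they approximate the revenue of the best deterministic mechanism within $O(p/\log p)$.
\end{abstract}

\section{Introduction}

In 2012, Kleinberg and Weinberg~\cite{KW12} extended the prophet inequality of Krengel, Sucheston and Garling~\cite{KS78} to matroids and their intersections. Suppose that the elements of a finite set $\gset$ carry independent non-negative weights $w(x)$. A gambler learns the weights one by one and must accept or reject each element immediately. His accepted set $A$ has to be independent in each of $p$ given matroids. If $\opt$ is the expected weight of the best such set in hindsight, they showed that the gambler can guarantee
\begin{equation}\label{eq:kw}
(4p-2)\cdot \E[w(A)]\ \ge\ \opt .
\end{equation}
For $p=1$ this is best possible. Their paper also asserted that linear growth in $p$ is necessary, but its example needs more matroids than was first claimed, and the journal version~\cite{KW19} proves only $\Omega(\sqrt p)$. Fotakis, Platanos and Tolias~\cite{FPT} recently raised the lower bound to $\Omega(p/\log p)$. Every upper bound we know of in the literature is linear in $p$.

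In this paper we show that $p/\log p$ is the right order for a large class of instances, with no assumption on the matroids. Define the \emph{oversubscription} of an instance to be
\[
\kappa=\frac{\sum_{x\in\gset}\E[w(x)]}{\opt},
\]
so that the prophet collects a $1/\kappa$ share of all the weight. We prove that the gambler can guarantee
\begin{equation}\label{eq:main}
O\!\left(\frac{p}{\log\left(2+p/\log 2\kappa\right)}\right)\cdot\E[w(A)]\ \ge\ \opt ,
\end{equation}
even when the arrival order adapts to the weights seen so far. The factor is $O(p/\log p)$ for all $\kappa\le 2^{p^{1-\varepsilon}}$. Section~\ref{sec:lb} gives an instance with $\kappa\le3$ on which this cannot be improved.

The parameter $\kappa$ is at most $|\gset|$, but it can be small on ground sets of any size. In an auction with single-minded bidders, for example, $\kappa=O(pK)$ if each item attracts at most $K$ positive bids in expectation (Section~\ref{sec:prelim}). The restriction is nevertheless a real one, and we fall short of settling the problem for all instances. When $\kappa=2^{\Omega(p)}$, inequality~\eqref{eq:main} is no better than~\eqref{eq:kw}. What it shows is that a linear lower bound, if one exists, must use exponentially oversubscribed instances. We have not optimized constants, and the algorithm is not claimed to be computationally efficient.

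A sublinear ratio cannot come from comparing the gambler with the usual fractional relaxation. Give unit weight to the edges of a truncated projective plane of order $p-1$. Then the relaxation has value $p-1$, no feasible set has two elements, and $\kappa=(p-1)^2$. We therefore work with the prophet's actual solutions.

Our gambler follows a \emph{plan}. This is a fictional random feasible set, which he generates as the elements arrive and tries to match with the true weights. He can match it as long as what he has generated so far does not predict the rest too well. A sparse random subset of a prophet's solution is a natural plan, and it works when all weights are comparable. It fails when they are not, because a sparse sample of the many light elements may give away the few heavy ones. So we use an independent prophet for each window of weights, and we resolve conflicts between windows by pruning the lighter one. Pruning also gives information away, since the absence of a light element hints at the presence of a heavy one. We show that a heavy element causes at most $p$ deletions in expectation, however many windows there are. If the plan is sampled at rate $\delta$, each deletion changes the odds by a factor $1/(1-\delta)$, for a total of about $e^{\delta p}$. The sampling itself leaves a margin of $1/\delta$. The two balance at $\delta\approx(\log p)/p$, and that is where the logarithm comes from.

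Prophet inequalities for matroid intersections were introduced partly for their use in mechanism design. Chawla et al.~\cite{CHMS} reduced revenue maximization for unit-demand bidders to a single-parameter problem, and Kleinberg and Weinberg combined this reduction with~\eqref{eq:kw} to obtain a $(4p-2)$-approximation. Section~\ref{sec:opm} shows that any plan can be turned into posted prices at the cost of a factor $4$, so~\eqref{eq:main} carries over to that setting.

\subsection{Related work}

The constant in~\eqref{eq:kw} has been improved several times. Feldman, Svensson and Zenklusen~\cite{FSZ} obtained $e(p+1)$ through online contention resolution, and Correa et al.~\cite{CCFPW} obtained $p+1$ for partition matroids. See also the recent work of MacRury, Nuti and Vondr\'ak~\cite{MNV} on matchoids. On the negative side, Alon and Alweiss~\cite{AA} and Saxena, Velusamy and Weinberg~\cite{SVW} studied how many partition matroids are needed to describe the example of~\cite{KW12}. The bound $\Omega(p/\log p)$ is due to Fotakis et al.~\cite{FPT}. We include a short proof of it only because we need an instance whose oversubscription is known to be small.

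For arbitrary downward-closed constraints on $n$ elements, Rubinstein~\cite{Rub} proved a ratio of $O(\log n)$ for weights in $\{0,1\}$ and a polylogarithmic ratio in general; see Zhang~\cite{Zhang} for tight bounds. Section~\ref{sec:detour} is in the spirit of Rubinstein's first result. These bounds depend on the size of the ground set, and ours does not.

Several of our tools are borrowed. Maintaining a fictional solution that contains everything accepted so far is the idea behind the stationary schemes of Aminian, Niazadeh and Nuti~\cite{ANN} and the recent optimal matroid secretary algorithms~\cite{ABHHMS}. Reserving room for a freshly sampled prophet goes back at least to~\cite{KW12}. Splitting information among independent coordinates is a standard device, familiar from parallel repetition~\cite{Raz}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Online selection.}
We are given matroids $\mtd_1,\dots,\mtd_p$ on a finite set $\gset$. A set is \emph{feasible} if it is independent in all of them. We delete any element that is a loop of some $\mtd_j$. The weights $w(x)$ are independent and non-negative, with known distributions of finite mean, and we assume $\opt>0$. Since singletons are feasible, $1\le\kappa\le|\gset|$.

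We allow the \emph{online weight-adaptive} adversary of~\cite{KW12}. It picks each next element after seeing the weights of the earlier ones, but before seeing any other weight. The gambler does not know the order in advance.

\paragraph{Matroids.}
We write $\rk_j$ and $\cl_j$ for the rank and closure operators of $\mtd_j$. We need one elementary fact. Let $H$ be any set and scan a set $W$ in a fixed order. The number of elements of $W$ that are not spanned by $H$ together with their predecessors in $W$ is
\begin{equation}\label{eq:scan}
\rk_j(H\cup W)-\rk_j(H).
\end{equation}

The following bound on $\kappa$ is not needed for the proofs. Suppose that $\sum_{x\in S}\Pr[w(x)>0]\le K\cdot\rk_j(S)$ for all $S$ and $j$, where $K\ge1$. Retain each element of positive weight with probability $1/K$. The retention probabilities lie in every matroid polytope, so the scheme of~\cite{FSZ} selects each retained element with probability at least $1/(e(p+1))$. Hence $\kappa\le e(p+1)K$.

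\paragraph{Offers.}
Round every weight down to a power of two, and replace it by zero if it lies outside $[2^{-m},2^m]$. For large $m$ the expected optimum $Z$ of the rounded instance is at least $\opt/3$. Our algorithm looks only at rounded weights. From now on $w$ denotes the rounded weights, except in Section~\ref{sec:lb}.

An \emph{offer} is a pair $o=(x,v)$ with $v>0$. Its weight is $v_o=v$ and its probability is $a_o=\Pr[w(x)=v]$. We extend each matroid to offers by making all offers of one element parallel. A feasible set of offers therefore has at most one offer for each element.

Let $B(w)$ be the set of offers in a maximum-weight feasible set for $w$, with ties broken by a fixed rule. Put $b_o=\Pr[o\in B(w)]\le a_o$, and let $\offers$ be the finite set of offers with $b_o>0$. Then $Z=\sum_{o\in\offers} v_ob_o$ and $\sum_o v_oa_o\le 3\kappa Z$. Define
\[
h_o=2+\ln(a_o/b_o).
\]
By concavity of the logarithm,
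\begin{equation}\label{eq:jensen}
\sum_{o\in\offers}v_ob_oh_o\ \le\ Z\,(2+\ln 3\kappa)\ \le\ Z\,(4+\ln\kappa).
\end{equation}
This is the only place where $\kappa$ enters.

A \emph{$\delta$-sample} of a set keeps each member independently with probability $\delta$. We write $S+o$ and $S-o$ for $S\cup\{o\}$ and $S\setminus\{o\}$.

\paragraph{Information.}
We use two standard facts about the mutual information of finite random variables, measured in nats~\cite{CT}. First,
\[
I(X;Y)\le\E\ln\frac{\Pr[Y\mid X]}{Q(Y)}
\]
for every probability distribution $Q$. Second, if $X$ has independent coordinates $X_1,\dots,X_n$, then $I(X;Y)\ge\sum_kI(X_k;Y)$.

\section{Algorithms for Matroid Intersections}

This section proves our main result. Together with~\eqref{eq:kw}, which covers the remaining values of $p$ and $\kappa$, it gives~\eqref{eq:main}.

\begin{theorem}\label{thm:main}
Suppose that $p\ge55$ and that
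\[
r=\left\lfloor\log_2\frac{p}{4+\ln\kappa}\right\rfloor
\]
is at least $1$. There is a randomized online algorithm whose expected reward is at least $\frac{r}{750p}\cdot\opt$ against every online weight-adaptive adversary.
\end{theorem}

Imagine that the gambler wants to produce a certain random feasible set of offers. When $x$ arrives, his earlier choices determine a conditional probability with which the set should contain $o=(x,v)$. Nature supplies that offer with probability $a_o$. If the first probability is at most the second, he can meet the demand with a real offer. Otherwise he must sometimes pretend. We therefore look for a heavy random set in which most members remain unlikely even when all the other members are known.

\subsection{Detour: A single weight}\label{sec:detour}

We begin with the case of weights in $\{0,1\}$, where a sparse sample of the prophet's solution is such a set. We state the lemma behind this in the generality needed later.

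Fix $0<\delta\le\frac12$, a number $\Lambda>e$, and a set of offers $\offers'\subseteq\offers$. Let $w$ be a sample of the weights, and let $H$ be a finite random variable independent of $w$. Let $E\subseteq B(w)\cap\offers'$ be determined by $w$ and $H$, and let $T$ be a $\delta$-sample of $E$. For $o=(x,v)$ put
\[
\pi_o(S,H)=\Pr[w(x)=v\mid T=S,\ H].
\]
We call $o$ \emph{exposed} if $\pi_o(T-o,H)>\Lambda a_o$. This is well defined, because every subset of a possible value of $T$ is also possible.

\begin{lemma}\label{lem:expose}
For every $o\in\offers'$ and every possible value $S$ of $T$ with $o\notin S$,
\begin{equation}\label{eq:odds}
\Pr[T=S+o\mid H]\ \le\ 2\delta\,\pi_o(S,H)\,\Pr[T=S\mid H].
\end{equation}
Moreover,
\begin{equation}\label{eq:exposed}
\sum_{o\in\offers'}\Pr[o\in E\text{ and $o$ is exposed}]\ \le\ \frac{2\delta}{\ln\Lambda-1}\sum_{o\in\offers'}b_oh_o .
\end{equation}
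\end{lemma}

\begin{proof}
For fixed $w$ and $H$, the probability that $T=S+o$ equals $\frac{\delta}{1-\delta}\one[o\in E]$ times the probability that $T=S$. Since $o\in E$ implies $w(x)=v$, averaging over $w$ gives~\eqref{eq:odds}.

To prove~\eqref{eq:exposed} we bound $I=I(w;T\mid H)$ from both sides. Write $t_o=\Pr[o\in T]\le\delta b_o$. We have $\Pr[T=S\mid w,H]\le\delta^{|S|}$. Comparing with the distribution
\[
Q(S)=\frac{\prod_{o\in S}\delta b_o}{\prod_{o\in\offers'}(1+\delta b_o)}
\]
gives
\begin{equation}\label{eq:upper}
I\ \le\ \sum_{o\in\offers'}t_o\ln\frac1{b_o}+\delta\sum_{o\in\offers'}b_o .
\end{equation}

The weights are independent given $H$, so $I\ge\sum_xI(w(x);T\mid H)$. The term for $x$ is the expectation of
\[
\sum_v\Bigl(\pi\ln\frac{\pi}{a}-\pi+a\Bigr),
\]
where $v$ ranges over all values of $w(x)$, and $a$ and $\pi$ are the probabilities of $v$ before and after conditioning on $(T,H)$. Every summand is non-negative. If $o\in T$, then $\pi=1$ and the summand for $o$ is at least $\ln(1/a_o)-1$. If $\pi>\Lambda a_o$, the summand is at least $\pi(\ln\Lambda-1)$. Let
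\[
Y=\sum_{o\in\offers'\setminus T}\pi_o(T,H)\cdot\one\bigl[\pi_o(T,H)>\Lambda a_o\bigr].
\]
We have shown that
\begin{equation}\label{eq:lower}
I\ \ge\ \sum_{o\in\offers'}t_o\Bigl(\ln\frac1{a_o}-1\Bigr)+(\ln\Lambda-1)\,\E[Y].
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower}, and using $t_o\le\delta b_o$ and $a_o\ge b_o$, we obtain
\[
(\ln\Lambda-1)\,\E[Y]\le\delta\sum_{o\in\offers'} b_oh_o .
\]

Finally, the coin that decides whether $o$ is sampled is independent of $(E,T-o,H)$. Hence
\begin{align*}
(1-\delta)\Pr[o\in E\text{ and $o$ is exposed}]
&=\Pr\bigl[o\in E,\ o\notin T,\ \pi_o(T,H)>\Lambda a_o\bigr]\\
&\le\E\bigl[\pi_o(T,H)\cdot\one[o\notin T,\ \pi_o(T,H)>\Lambda a_o]\bigr].
\end{align*}
Summing over $o$ bounds the left side of~\eqref{eq:exposed} by $2\,\E[Y]$, which completes the proof.
\end{proof}

Suppose all offers have weight $1$. Take $E=B(w)$, $\delta=1/(16(4+\ln\kappa))$ and $\Lambda=1/(2\delta)$. By \eqref{eq:jensen} and \eqref{eq:exposed}, exposed offers account for at most one eighth of the expected size of $E$. By~\eqref{eq:odds}, an unexposed offer belongs to $T$ with conditional probability at most $a_o$, given the rest of $T$. The next subsection turns this into a ratio of $O(\log 2\kappa)$.

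The lemma counts exposed offers and ignores their weights. If the weights in $\offers'$ vary by a factor $R$, the exposed ones may be the heaviest, and we lose a factor $R$. For this reason we will apply it to one window of weights at a time.

\subsection{A property guaranteeing $\alpha$-approximation}

\begin{definition}\label{def:plan}
A \emph{plan} is a random feasible set $V\subseteq\offers$. It is \emph{$\alpha$-unpredictable} if for every offer $o$ there is a random variable $G_o$ that determines $V-o$, such that the probabilities $c_o=\Pr[o\in V\mid G_o]$ satisfy
\begin{equation}\label{eq:unpred}
\sum_{o\in\offers}v_o\Pr[o\in V\text{ and }c_o\le a_o]\ \ge\ \frac1\alpha\,\opt .
\end{equation}
\end{definition}

The variables $G_o$ are used only in the analysis. The algorithm needs nothing but the distribution of $V$.

\begin{proposition}\label{prop:plan}
If an $\alpha$-unpredictable plan exists, then some online algorithm has expected reward at least $\frac1\alpha\opt$ against every online weight-adaptive adversary.
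\end{proposition}

\begin{proof}
The algorithm keeps a \emph{record}, which lists the offers of past elements that it has declared to be in $V$. When $x$ arrives, it computes for each offer $o$ of $x$ the probability $\gamma_o$ that $o\in V$, given that $V$ agrees with the record on all past elements. Since $V$ has at most one offer of $x$, these numbers describe a random choice $Y$ of one offer or none.

Take a maximal coupling of $Y$ with $w(x)$, so that
\[
\Pr[Y=(x,v)\text{ and }w(x)=v]=\min\{\gamma_{(x,v)},a_{(x,v)}\}\quad\text{for every $v$.}
\]
The algorithm observes $w(x)$, draws $Y$ from its conditional distribution under the coupling, and adds $Y$ to the record. It accepts $x$ if $Y=(x,w(x))$. The record is always contained in a possible value of $V$, so the accepted set is feasible. The expected reward is
\[
\sum_o v_o\,\E[\min\{\gamma_o,a_o\}].
\]

The following experiment generates the same process. Draw $V$ at the start. When the adversary names $x$, let $Y$ be the offer of $x$ in $V$, if there is one, and use fresh randomness to draw $w(x)$ from the coupling given $Y$. The likelihood of a history depends on $V$ only through the record. Thus, given the history, $Y$ has distribution $\gamma$ and the pair $(Y,w(x))$ follows the coupling, as required.

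In this experiment, the history up to the arrival of $x$ is a function of $V-o$ and of independent randomness, for each offer $o$ of $x$. Therefore $\gamma_o$ is the conditional expectation of $c_o$ given that history. Jensen's inequality yields
\begin{equation}\label{eq:gamma}
\E[\min\{\gamma_o,a_o\}]\ \ge\ \E[\min\{c_o,a_o\}]\ \ge\ \E\bigl[c_o\one[c_o\le a_o]\bigr]\ =\ \Pr[o\in V\text{ and }c_o\le a_o].
\end{equation}
Multiplying by $v_o$ and summing proves the proposition.
\end{proof}

\subsection{Achieving an unpredictable plan}\label{sec:plan}

Let $p$ and $r$ be as in Theorem~\ref{thm:main}, and set
\[
\delta=\frac{\ln p}{32p},\qquad \Lambda=\sqrt p,\qquad g=\lceil\log_2 16p\rceil .
\]
Divide the powers of two into \emph{windows} of $r$ consecutive powers, separated by gaps of $g$ consecutive powers. Shift this pattern by a uniformly random amount modulo $r+g$. Every offer then lies in a window with probability $r/(r+g)$. We fix the shift until the last step of the proof.

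Number the windows consecutively $1,2,\dots$, from heavy to light, so that finitely many of them cover all offers outside the gaps. Let $\offers_i$ be the set of offers in window $i$, and let $u_i$ be the smallest power of two in that window. Weights in $\offers_i$ lie between $u_i$ and $2^{r-1}u_i$, and
\begin{equation}\label{eq:gaps}
\sum_{l>i}2^{r-1}u_l\ \le\ 2^{-g}u_i\ \le\ \frac{u_i}{16p}.
\end{equation}

Fix an ordering of all offers. For sets of offers $W$ and $H$, let $P(W,H)$ consist of those $o\in W$ such that, in each of the $p$ matroids, $o$ is not spanned by $H$ together with the predecessors of $o$ in $W$. We think of $P(W,H)$ as $W$ pruned to make room for $H$. It can only shrink when $H$ grows.

The plan is built one window at a time, starting from $H_1=\emptyset$. For window $i$ we do the following.
\begin{enumerate}
\item Draw two fresh independent samples $w^i$ and $\tilde w^i$ of the weights. Put $W_i=B(w^i)\cap\offers_i$ and $\widetilde W_i=B(\tilde w^i)\cap\offers_i$.
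\item Let $E_i=P(W_i,H_i)$, and let $V_i$ be a $\delta$-sample of $E_i$.
\item Set $H_{i+1}=H_i\cup V_i\cup\widetilde W_i$.
\end{enumerate}
The plan is $V=\bigcup_iV_i$. List it by windows, and within each window by the fixed ordering. No offer is spanned by its predecessors in any matroid, so $V$ is feasible.

The sets $\widetilde W_i$ are \emph{decoys}. They contribute nothing to $V$, and their purpose will appear in Lemma~\ref{lem:leak}. We first check that pruning costs little. Let
\[
Z'=\sum_i\sum_{o\in\offers_i}v_ob_o
\]
be the expected total weight of the sets $W_i$.

\begin{lemma}\label{lem:loss}
$\sum_i\sum_{o\in\offers_i}v_o\Pr[o\in E_i]\ \ge\ \frac78Z'$.
\end{lemma}

\begin{proof}
The set $W_l$ is independent in $\mtd_j$. By~\eqref{eq:scan}, the number of its offers that fail the test in $\mtd_j$ is
\[
|W_l|-\rk_j(H_l\cup W_l)+\rk_j(H_l)\le|H_l|.
\]
Thus $|W_l\setminus E_l|\le p|H_l|$. Writing $n_i=\E|W_i|$, we also have $\E|H_l|\le2\sum_{i<l}n_i$. By~\eqref{eq:gaps}, the expected weight lost to pruning is at most
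\[
\sum_l2^{r-1}u_l\cdot2p\sum_{i<l}n_i\ \le\ \frac18\sum_iu_in_i\ \le\ \frac18Z'.\qedhere
\]
\end{proof}

The next two lemmas bound what the lighter windows reveal about a heavier offer. Fix $o\in\offers_i$. For $l>i$ define
\[
F_l=H_i\cup(V_i-o)\cup\widetilde W_i\cup\bigcup_{i<k<l}(V_k\cup\widetilde W_k).
\]
Then $H_l=F_l+o$ if $o\in V$, and $H_l=F_l$ otherwise. The number of deletions that $o$ would cause is
\[
D_o=\sum_{l>i}\bigl|P(W_l,F_l)\setminus P(W_l,F_l+o)\bigr| .
\]

\begin{lemma}\label{lem:leak}
Given all the random choices made for windows $1,\dots,i$, the expectation of $D_o$ is at most $p$.
\end{lemma}

\begin{proof}
Fix a matroid $\mtd_j$. By~\eqref{eq:scan}, the number of offers of $W_l$ that pass its test with respect to $F_l$ but fail with respect to $F_l+o$ is
\[
\bigl(\rk_j(F_l\cup W_l)-\rk_j(F_l)\bigr)-\bigl(\rk_j((F_l\cup W_l)+o)-\rk_j(F_l+o)\bigr).
\]
This is the indicator of the event
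\[
o\in\cl_j(F_l\cup W_l)\setminus\cl_j(F_l).
\]
The sets $W_l$ and $\widetilde W_l$ have the same distribution, and each is independent of everything chosen for earlier windows. So the event has the same conditional probability as
\[
o\in\cl_j(F_l\cup\widetilde W_l)\setminus\cl_j(F_l).
\]
These last events are disjoint for different $l$, because $F_{l+1}$ contains $F_l\cup\widetilde W_l$. Each matroid therefore contributes at most $1$ to the expectation of $D_o$.
\end{proof}

Let $G_o$ consist of the shift, the set $V-o$, all the decoys, and all the sets $W_l$ with $l\ne i$. It determines $H_i$, $V_i-o$ and $D_o$. For an offer $o$ in a gap, let $G_o$ consist of the shift and $V-o$.

Lemma~\ref{lem:expose} applies to window $i$ with $\offers'=\offers_i$, $w=w^i$, $H=H_i$, $E=E_i$ and $T=V_i$. The notation $\pi_o$ and the word ``exposed'' refer to this choice from now on.

\begin{lemma}\label{lem:posterior}
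If $o\in\offers_i$ is not exposed and $D_o\le4p$, then $c_o=\Pr[o\in V\mid G_o]\le a_o$.
\end{lemma}

\begin{proof}
Condition on all the decoys, on the sets $W_l$ with $l\ne i$, and on $V_1,\dots,V_{i-1}$. This fixes $H_i$ and gives no information about $w^i$ or the sampling coins of window $i$. Now fix the remaining part of $G_o$, namely $V_i-o=S$ and $V_l=S_l$ for $l>i$. This determines the sets $F_l$. We compare the probability of this outcome together with $o\in V$ to its probability together with $o\notin V$.

By~\eqref{eq:odds}, window $i$ contributes a factor of at most $2\delta\pi_o(S,H_i)$ to the ratio. In a window $l>i$, the set $S_l$ is a $\delta$-sample of $P(W_l,F_l+o)$ in the first case, and of the larger set $P(W_l,F_l)$ in the second. If the two sets differ in $d$ offers, the window contributes a factor of at most $(1-\delta)^{-d}$. A probability is at most the corresponding odds, so
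\[
c_o\ \le\ 2\delta\,\pi_o(S,H_i)\,(1-\delta)^{-D_o}.
\]
Under the hypotheses of the lemma, $\pi_o(S,H_i)\le\Lambda a_o$ and $(1-\delta)^{-D_o}\le e^{8\delta p}=p^{1/4}$. Hence
\[
c_o\ \le\ \frac{\ln p}{16\,p^{1/4}}\,a_o\ \le\ a_o .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:done}
The plan $V$ is $(750p/r)$-unpredictable.
\end{proposition}

\begin{proof}
Let $o\in\offers_i$. The event that $o$ is in $V$ and is not exposed depends only on windows $1,\dots,i$. Given this event, Lemma~\ref{lem:leak} and Markov's inequality show that $D_o\le4p$ with probability at least $\frac34$. The sampling coin of $o$ is independent of whether $o\in E_i$ and of whether $o$ is exposed. By Lemma~\ref{lem:posterior},
\begin{equation}\label{eq:single}
\Pr[o\in V\text{ and }c_o\le a_o]\ \ge\ \frac{3\delta}{4}\Bigl(\Pr[o\in E_i]-\Pr[o\in E_i\text{ and $o$ is exposed}]\Bigr).
\end{equation}

Since $p\ge55$, we have $\ln\Lambda-1\ge\frac14\ln p$, and so $\delta/(\ln\Lambda-1)\le1/(8p)$. Weights within a window differ by a factor of at most $2^{r-1}$. Inequality~\eqref{eq:exposed} therefore gives
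\[
\sum_{o\in\offers_i}v_o\Pr[o\in E_i\text{ and $o$ is exposed}]\ \le\ \frac{2^r}{8p}\sum_{o\in\offers_i}v_ob_oh_o .
\]
Multiply~\eqref{eq:single} by $v_o$, sum over the offers in all windows, and apply Lemma~\ref{lem:loss}. For a fixed shift, the left side of~\eqref{eq:unpred} is at least
\[
\frac{3\delta}{4}\sum_i\sum_{o\in\offers_i}v_ob_o\Bigl(\frac78-\frac{2^r}{8p}\,h_o\Bigr).
\]

Now average over the shift. By~\eqref{eq:jensen} and the inequality $2^r(4+\ln\kappa)\le p$, the result is at least
\[
\frac{3\delta}{4}\cdot\frac{r}{r+g}\cdot\Bigl(\frac78-\frac18\Bigr)Z .
\]
Finally, $r+g\le2\log_2p+3\le3\log_2p$ and $Z\ge\opt/3$, so this quantity is at least
\[
\frac{9}{16}\cdot\frac{r\ln2}{96p}\cdot\frac{\opt}{3}\ \ge\ \frac{r}{750p}\,\opt .\qedhere
\]
\end{proof}

Propositions~\ref{prop:plan} and~\ref{prop:done} prove Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lb}

The following example shows that Theorem~\ref{thm:main} has the right order throughout the range $3\le\kappa\le2^{p^{1-\varepsilon}}$. As noted earlier, the order $p/\log p$ of the bound is due to Fotakis et al.~\cite{FPT}.

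\begin{theorem}\label{thm:lb}
For every $p$ there is an instance with $p$ partition matroids, a fixed known arrival order, and $\kappa\le3$, in which $\opt\ge0.47p$ and every online algorithm earns at most $\ln p+2$ in expectation.
\end{theorem}

\begin{proof}
Let $n_\ell=10^{p-\ell}$ for $\ell=1,\dots,p$. The elements of \emph{level} $\ell$ are the tuples $(s_1,\dots,s_\ell)$ with $s_k\in\{1,\dots,n_k\}$. Matroid $k$ forbids taking two elements of level at least $k$ that have the same coordinate $s_k$. An element of level $\ell$ is \emph{active} with probability $1/(n_1\cdots n_{\ell-1})$. It has weight $1/n_\ell$ if it is active, and weight $0$ otherwise. Each level has expected total weight $1$. The levels arrive in the order $1,2,\dots,p$.

We first bound the prophet's reward. For each level $\ell$ and each value of $s_\ell$, choose uniformly one active element of that level with that last coordinate, if there is one. This succeeds with probability at least $1-1/e$. Given which choices succeed, all the other coordinates of the chosen elements are independent and uniform.

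Discard a chosen element of level $\ell$ if it shares a coordinate with another chosen element of level at least $\ell$. The remaining set is feasible. The probability that a chosen element of level $\ell$ is discarded is at most
\[
\sum_{k<\ell}\frac{n_\ell+n_{\ell+1}+\cdots+n_p}{n_k}+\frac{n_{\ell+1}+\cdots+n_p}{n_\ell}\ \le\ \frac{10}{81}+\frac19\ <\ \frac14 .
\]
Hence $\opt\ge\frac34(1-1/e)p\ge0.47p$, and $\kappa=p/\opt\le3$.

Now let $d_\ell\le1$ be the weight that the gambler accepts at level $\ell$. His choices at level $k$ use up at least a $d_k$ fraction of the values of $s_k$. Given everything that happens before level $\ell$, the expected weight of the elements of that level that he can still accept is at most
\[
\prod_{k<\ell}(1-d_k)\ \le\ \exp\Bigl(-\sum_{k<\ell}d_k\Bigr).
\]
The levels that he enters with reward below $\ln p$ contribute at most $\ln p+1$ in total. Each of the other levels contributes at most $1/p$ in conditional expectation. His expected reward is therefore at most $\ln p+2$.
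\end{proof}

\section{Interpretation as Posted Prices}\label{sec:opm}

We use the model of Bayesian multi-parameter unit-demand mechanism design from~\cite{CHMS,KW12}. The set $\gset$ of services is partitioned into sets $J_1,\dots,J_n$, one for each bidder. The feasible allocations are the common independent sets of $p$ matroids, and each of them contains at most one service from each $J_i$.

The bidders' values $\theta_x$ for the services are independent, with finite means and regular distributions $F_x$. Regularity means that $F_x$ has a positive density $f_x$ on its support, an interval, and that the virtual value $\phi_x(\theta)=\theta-(1-F_x(\theta))/f_x(\theta)$ is increasing. We define $\opt$, $\kappa$ and $r$ using the weights $\max\{\phi_x(\theta_x),0\}$.

Two known results are needed. By Chawla et al.~\cite{CHMS} and Myerson~\cite{Mye}, every deterministic, truthful and individually rational mechanism has expected revenue at most $\opt$. By~\cite{Mye}, the price $\rho_x(q)=F_x^{-1}(1-q)$, which is met with probability $q$, satisfies
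\begin{equation}\label{eq:myerson}
q\,\rho_x(q)=\int_0^q\phi_x(\rho_x(t))\,dt .
\end{equation}

Our mechanism approaches the bidders in any fixed order. It keeps a record of the plan $V$, as in Proposition~\ref{prop:plan}. On reaching bidder $i$, it computes the conditional probability $\gamma_o$ that $o\in V$, given the record, for all offers $o$ of services in $J_i$. These probabilities sum to at most $1$. For $x\in J_i$ let
\[
m_x=\sum_{o\text{ an offer of }x}\min\{\gamma_o,a_o\}.
\]
The mechanism posts the price $\rho_x(m_x/2)$ for each service with $m_x>0$ and withholds the others. The bidder buys at most one service.

Let $s_x\le m_x/2$ be the probability that a utility-maximizing bidder buys $x$. If he buys $x$, the mechanism records an offer $o$ of $x$, chosen with probability $\min\{\gamma_o,a_o\}/m_x$. In this way each offer $o$ is recorded with total probability at most $\gamma_o$. If he buys nothing, the mechanism records one offer or none, using the leftover probabilities, so that each $o$ is recorded with total probability exactly $\gamma_o$.

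\begin{theorem}\label{thm:opm}
Suppose that $p\ge55$ and $r\ge1$. With the plan of Section~\ref{sec:plan}, this mechanism is truthful and feasible. Its expected revenue is at least $\frac{r}{3000p}$ times that of the optimal deterministic mechanism.
\end{theorem}

\begin{proof}
Each bidder chooses from a menu that does not depend on his own values, so the mechanism is truthful. Every service sold has an offer in the record, and the record is contained in a possible value of $V$, so the allocation is feasible.

Bidder $i$ buys $x$ if it is the only service whose price is below his value. By independence and the union bound,
\[
s_x\ \ge\ \frac{m_x}{2}\Bigl(1-\sum_{y\in J_i}\frac{m_y}{2}\Bigr)\ \ge\ \frac{m_x}{4}.
\]
The integrand in~\eqref{eq:myerson} is decreasing. Given the record, the expected revenue from $x$ is therefore at least
\[
\frac12\int_0^{m_x/2}\phi_x(\rho_x(t))\,dt\ \ge\ \frac14\int_0^{m_x}\phi_x(\rho_x(t))\,dt\ \ge\ \frac14\sum_{o\text{ an offer of }x}v_o\min\{\gamma_o,a_o\}.
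\]
For the last step, note that there are disjoint events of probabilities $\min\{\gamma_o,a_o\}$ on which $\phi_x(\theta_x)\ge v_o$. Their union has probability $m_x$, and among all events of that probability, the top quantile carries the most virtual value.

The record seen by bidder $i$ is distributed as the restriction of $V$ to the earlier bidders. That restriction is determined by $V-o$ for every offer $o$ of a service in $J_i$, so~\eqref{eq:gamma} applies. By Proposition~\ref{prop:done}, the expected revenue is at least $\frac14\cdot\frac{r}{750p}\,\opt$.
\end{proof}

\end{document}
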